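\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb P}
\newcommand{\gO}{\mathcal O}
\newcommand{\M}{\mathscr M}
\newcommand{\X}{\mathscr X}
\newcommand{\Zs}{\mathscr Z}
\newcommand{\Ld}{\mathscr L}
\newcommand{\Ns}{\mathscr N}
\newcommand{\Hs}{\mathscr H}
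\newcommand{\I}{\mathscr I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\NA}{\mathrm{NA}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Canonical hybrid extensions on singular degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $X$ be a meromorphic degeneration of complex projective varieties, with arbitrary singularities and over a base of any dimension, and let $L$ be a semi-ample line bundle on $X$. We describe all plurisubharmonic metrics on the associated hybrid space. We prove that if $X$ is unibranch, then every plurisubharmonic metric on $L$ with logarithmic growth has a canonical plurisubharmonic hybrid extension; Pille-Schneider proved this for one-parameter families of polarized manifolds. For ample $L$ the unibranch condition is necessary, and on an arbitrary $X$ we determine exactly which metrics extend canonically. When $X$ is normal, we also obtain a version of the theorem for every line bundle.
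\end{abstract}
\maketitle

\section*{Introduction}
A meromorphically degenerating family of complex varieties can be completed by a Berkovich space. The result is the \emph{hybrid space} of \cite{Ber3}, \cite{BJ}, on which the asymptotics of measures and metrics become continuity statements; see \cite{Fav}, \cite{Bou}. In \cite{PS}, Pille-Schneider set up a pluripotential theory on these spaces, in which a metric is plurisubharmonic (psh) when it is a decreasing limit of Fubini-Study metrics. His main theorem \cite[thm.~A]{PS} concerns a smooth family $X\to\D^*$ with an ample line bundle $L$. A psh metric $\phi$ on $L$ with logarithmic growth has a non-archimedean limit $\phi^{\NA}$, built from its generic Lelong numbers \cite{BBJ}, \cite{Reb}. The theorem says that $\phi$ and $\phi^{\NA}$ together form a psh metric on the hybrid space.

The class of psh metrics makes sense for every projective scheme and every semi-ample line bundle, and families arising in moduli theory have singular fibers and depend on several parameters. In this paper we find the exact range of validity of the extension theorem in this generality.

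Let $B\subset\C^k$ be a closed polydisk, with $k\ge0$, and let $r\in(0,1)$. We set $P=B\times\bar\D_r$, write $t$ for the last coordinate, and let $R=\gO(P)$ be the ring of holomorphic germs along $P$. A \emph{degeneration} is a reduced projective scheme $X$ over $R[t^{-1}]$; we assume neither flatness nor equidimensionality. The one-parameter case is $k=0$. A family over the complement of a hypersurface $\{g=0\}\subset B$, for instance with $g=b_1\cdots b_k$, is included by scaling $g$ so that $|g|\le r$ and setting $t=g(b)$.

The hybrid space $X^{\hyb}$ is the union of the complex fibers over $P\setminus\{t=0\}$ and of a compact space $X^{\an}$ of semi-valuations. A psh metric $\phi$ on the complex total space has \emph{logarithmic growth} if it is bounded above by a difference of Fubini-Study metrics. Its limit $\phi^{\NA}$ is the infimum on $X^{\an}$ of all such upper bounds. At divisorial points it is given by the generic Lelong numbers of $\phi$, as in \cite{PS}. We write $\phi^{\hyb}$ for the metric equal to $\phi$ on the complex fibers and to $\phi^{\NA}$ on $X^{\an}$.

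Let $\nu:X^\nu\to X$ be the normalization. We say that $X$ is \emph{unibranch} if $\nu$ induces a bijection $X^{\nu,\an}\to X^{\an}$. This holds when the complex total space is normal, or just locally irreducible. For $k=0$, it means exactly that the base change of $X$ to $\C((t))$ is a unibranch scheme (prop.~\ref{prop unib}). Our main result is the following.

\begin{thmA}
Let $X$ be a degeneration, $L$ a semi-ample line bundle on $X$, and $\phi$ a psh metric on $L$ with logarithmic growth.
\begin{enumerate}
\item If $X$ is unibranch, then $\phi^{\hyb}$ is plurisubharmonic.
\item For arbitrary $X$, the following are equivalent:
\begin{enumerate}
\item $\phi^{\hyb}$ is plurisubharmonic;
\item some psh metric on $L^{\an}$ agrees with $\phi^{\NA}$ at all divisorial points;
\item $(\nu^*\phi)^{\NA}$ is constant on the fibers of $X^{\nu,\an}\to X^{\an}$.
\end{enumerate}
\item If $L$ is ample and $X$ is not unibranch, these conditions fail for some continuous $\phi$.
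\end{enumerate}
\end{thmA}

Not every hybrid psh metric is a canonical extension. For smooth polarized families, the other extensions were determined in \cite[\S3.2]{PS} under a finite-energy assumption. We describe the whole class, with no assumption on the singularities of the space or of the metric.

\begin{thmB}
Let $X$ be a degeneration and $L$ a semi-ample line bundle. An upper semi-continuous metric on $L^{\hyb}$ is plurisubharmonic if and only if its restriction to $X^{\an}$ is plurisubharmonic and its complex part is subharmonic along every holomorphic disk.
\end{thmB}

For $k=0$, it follows that the psh extensions of $\phi$ correspond exactly to the psh metrics $\phi_0\ge\phi^{\NA}$ on $L^{\an}$ (cor.~\ref{cor one}).

When $L$ is not semi-ample it carries no Fubini-Study metric. Following the treatment of pseudo-effective classes in \cite{BJv4}, one should then allow base points and a small ample twist. Theorem A with one more parameter yields the extension theorem in this sense too.

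\begin{thmC}
Let $X$ be a normal degeneration, $L$ any line bundle on $X$, and $\phi$ a psh metric on $L$ with logarithmic growth. Let $\chi$ be a Fubini-Study metric on an ample line bundle $H$. Then for every rational $\eps>0$, the metric $\phi^{\hyb}+\eps\chi$ is the decreasing limit on $X^{\hyb}$ of a net of singular Fubini-Study metrics on $L+\eps H$.
\end{thmC}

The twist cannot be dropped, as a non-torsion flat line bundle shows.

Let us compare these statements with related work. The passage from a psh function on a manifold to a function on valuations, through multiplier ideals, is due to Boucksom-Favre-Jonsson \cite{BFJ0}; see \cite{BBHJ} for a version in terms of b-divisors. For singular varieties, the envelope conjecture of \cite{BJv4} was recently proved by Wu \cite[thm.~7.1]{Wu} for geometrically unibranch projective varieties over discretely or trivially valued fields of equicharacteristic zero; see also Fang-Han-Xia \cite{FHX}. When $k=0$ and $X$ is geometrically unibranch, this gives another approach to the semi-positivity of $\phi^{\NA}$ on $X^{\an}$. We do not use these results. For $k>0$ the space $X^{\an}$ is in general not the analytification of a variety over a field, and Theorem A(2) allows $X$ to have several branches.

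The difficulty in Theorem A is that multiplier ideals live on a resolution, and the sections generating them need not descend to $X$. They only show that the limit $v$ of a psh function is psh on a dense Zariski open part of each subvariety. To pass from one stratum to the next, we use a non-archimedean form of Rossi's local maximum principle \cite{Ros}, in the spirit of the work of Forn\ae ss-Narasimhan \cite{FN} on complex spaces. It is combined with a psh function $w$ such that $w-v$ is upper semi-continuous, which we obtain by summing over the sheets of a finite projection.

\medskip\noindent\textbf{Notation and conventions.}
Line bundles and metrics are written additively. Thus a section $s$ of $L$ defines a singular metric $\log|s|$, and the difference of two finite metrics on $L$ is a function. We abbreviate upper semi-continuous to usc. Subharmonic functions on a disk may be identically $-\infty$. On a reduced complex space, a psh function is locally the restriction of a psh function on an ambient manifold; by \cite[thm.~5.3.1]{FN}, this is the same as a usc function which is subharmonic along all holomorphic disks. By \emph{Dini's lemma} we mean that maxima over a compact space commute with decreasing limits of nets of usc functions. Resolutions of singularities are always projective.

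\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec def} introduces the spaces and the metrics, and section~\ref{sec limit} the non-archimedean limit. Section~\ref{sec sing} is the core of the paper: it proves that this limit is psh on $X^{\an}$ under condition (c). Theorems A and B are proved in section~\ref{sec hyb}, and Theorem C in section~\ref{sec any}.

\section{Berkovich spaces and hybrid spaces}\label{sec def}
\subsection{Spaces of semi-norms}
Let $O$ be a noetherian $\C$-algebra with a distinguished element $t$. We write $V(O)$ for the space of multiplicative semi-norms $O\to[0,1]$ with $|t|=r$, endowed with the topology of pointwise convergence. These semi-norms are trivial on $\C$, hence ultrametric.

If $\Zs$ is a projective $O$-scheme, $\Zs^{\an}$ denotes the part lying over $V(O)$ of the analytification of $\Zs$ for the trivial norm on $O$ \cite{Ber}, \cite[\S1.1]{PS}. It is compact Hausdorff. It only depends on $Z=\Zs\setminus\{t=0\}$, and is also written $Z^{\an}$. The fiber of a morphism over a point $x$ is the analytification of the scheme-theoretic fiber over the completed residue field $\Hs(x)$. In particular, a surjective morphism induces a closed surjective map, and upper semi-continuity can be checked after pull-back by it.

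Every point of $Z^{\an}$ has a center on $\Zs$. A coherent ideal $\fa$ on $\Zs$ therefore defines a continuous function $\log|\fa|:Z^{\an}\to[-\infty,0]$, the maximum of $\log|f|$ over generators $f$ at the center. Likewise a line bundle $\Ld$ on $\Zs$ defines a continuous \emph{model metric} $\phi_\Ld$. For an effective divisor $D$ we set $\log|D|=\log|\gO(-D)|$.

\subsection{Hybrid spaces}
The ring $R$ is noetherian, regular and excellent, and its maximal ideals are the points of $P$. A projective $R$-scheme $\X$ defines a complex space $\X^{\hol}$ over a neighbourhood of $P$, which we shrink freely; the symbol $O(1)$ refers to such a neighbourhood. By relative GAGA, $\X$ and $\X^{\hol}$ have the same coherent sheaves and global sections, and the maps from algebraic to analytic local rings are regular, in particular flat; see \cite[app.~B, C]{AT}. The same holds over an analytic local algebra, with $P$ replaced by a point.

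A \emph{model} of a degeneration $X$ is a reduced projective $R$-scheme $\X$ in which $X$ is the dense open set $\{t\neq0\}$. We write $X^{\hol}=\X^{\hol}\setminus\{t=0\}$, and $X_P$ for its part over $P$.

For $0\ne a\in\gO(B)$ set $\|a\|=\max(1,\sup_B|a|)$, and consider the Banach ring
$$A=\Big\{\sum_n a_nt^n\in\gO(B)((t))\ :\ \sum_n\|a_n\|r^n<\infty\Big\}.$$
It contains $R[t^{-1}]$ as a dense subring, and for $k=0$ it is the hybrid ring of \cite{BJ}, \cite{PS}. A point of the Berkovich spectrum $\M(A)$ satisfies $|t|=r$, and restricts to $|\cdot|^\lambda$ on $\C$ for some $\lambda\in[0,1]$. If $\lambda>0$, then by the Gelfand-Mazur theorem it is $f\mapsto|f(b,\tau)|^\lambda$ for a point $(b,\tau)\in P$ with $\lambda=\log r/\log|\tau|$. The points with $\lambda=0$ are the $t$-adically continuous extensions of the points of $V(R)$. Hence the analytification of $X$ over $A$ is a compact Hausdorff space
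$$X^{\hyb}=X_P\sqcup X^{\an},$$
on which $\lambda$ is continuous and vanishes exactly on $X^{\an}$.

A metric on $L^{\hyb}$ is a pair $(\phi,\phi_0)$ of metrics over $X_P$ and $X^{\an}$. Its weight in a local generator $e$ of $L$ is the function equal to $\lambda\cdot(\phi-\log|e|)$ on $X_P$ and to $\phi_0-\log|e|$ on $X^{\an}$. The metric is usc, or continuous, if its weights are. With this convention $\log|t|$ is the constant function $\log r$ on $X^{\hyb}$.

\subsection{Semi-positive metrics}
The following definition applies both to a space $Z^{\an}$ and to $X^{\hyb}$.

\begin{defn}
A \emph{singular Fubini-Study metric} on $L$ is a metric $m^{-1}\max_i\log|s_i|$, where the $s_i$ are finitely many sections of $mL$ over $\{t\ne0\}$. It is a \emph{Fubini-Study} (FS) metric if the $s_i$ generate $mL$. A \emph{DFS metric} is a difference of FS metrics. If $L$ is semi-ample, a metric on $L$ is \emph{psh} if it is the pointwise limit of a decreasing net of FS metrics.
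\end{defn}

For trivial $L$ we speak of FS, DFS and psh functions. The FS metrics are stable under maxima and under addition of constants in $\Q\log r$. Differences of FS metrics on multiples of a fixed ample line bundle separate points, and are dense among continuous functions by the Stone-Weierstrass theorem; see \cite[\S2.3]{PS}. On $X^{\hol}$, a DFS function is $O(|\log|t||)$ by the Nullstellensatz.

For a continuous metric $\psi$ on a semi-ample $L$, we set
$$Q\psi=\sup\{\chi\ :\ \chi\text{ is FS and }\chi\le\psi\}.$$
The supremum does not change if singular FS metrics are allowed, and $Q$ commutes with the addition of real constants.

\begin{lem}\label{lem Q}
A usc metric $\phi$ is psh if and only if $\phi\le Q\psi$ for every continuous $\psi>\phi$. In that case the FS metrics $\chi>\phi$ form a decreasing net with limit $\phi$. Decreasing limits and uniform limits of psh metrics are psh.
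\end{lem}
\begin{proof}
Necessity follows from Dini's lemma. Conversely, let $\psi>\phi$ be continuous, and pick $0<\eps\in\Q\log r$ with $\psi-2\eps>\phi$. For each point $x$ there is an FS metric $\chi_x\le\psi-2\eps$ with $\chi_x+\eps>\phi$ at $x$, hence near $x$. A finite maximum of the $\chi_x+\eps$ is an FS metric strictly between $\phi$ and $\psi$. Taking for $\psi$ a minimum of two FS metrics, we see that the FS metrics $\chi>\phi$ form a directed set. Their infimum is $\phi$, since $\phi$ is usc. The last assertion follows from the criterion and Dini's lemma.
\end{proof}

\begin{lem}\label{lem ample}
Let $L$ be semi-ample on a degeneration $X$. After replacing $L$ by a multiple, we have $L=p^*L_1$, where $p:X\to X_1$ is a morphism of degenerations with $p_*\gO_X=\gO_{X_1}$ and $L_1$ is very ample. The FS metrics on $L$ are the pull-backs of those on $L_1$. A usc metric on $L$ over $X^{\hol}$, or over $X_P$, which is subharmonic along disks is the pull-back of a metric on $L_1$ with the same properties.
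\end{lem}
\begin{proof}
Take $X_1=\Proj\bigoplus_mH^0(X,mL)$. Only the last assertion needs a proof. The fibers of $p$ are compact and connected, so the metric descends by the maximum principle. It remains usc since $p$ is proper and surjective. By curve selection, a germ of holomorphic disk in $X_1^{\hol}$ lifts to $X^{\hol}$ after a substitution $z\mapsto z^d$, and this gives subharmonicity.
\end{proof}

\begin{rem}
In \cite[\S2]{PS}, Fubini-Study metrics may involve real constants and sections defined over $A$. This leads to the same decreasing limits. Indeed, such a metric is continuous and subharmonic along disks. On $X^{\an}$ it is a uniform limit of our FS metrics, because $A\subset\hat R[t^{-1}]$ and the $t$-adic completion $\hat R$ is flat over $R$. It is thus psh in our sense by Theorem B.

The definition in \cite[\S2.4]{PS} also excludes metrics that are identically $-\infty$ over a Zariski-dense point of $\M(A)$. We do not impose this. For $k=0$ it only says that $\phi_0\not\equiv-\infty$, and it holds for $\phi^{\NA}$, which is finite at divisorial points.
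\end{rem}

\section{The non-archimedean limit}\label{sec limit}
\subsection{Quasi-psh functions on regular schemes}
The material of this subsection follows \cite{BFJ0}, \cite{BBJ}. Let $O$ be either $R$ or an analytic local algebra, and let $M$ be a regular projective $O$-scheme. We call a function $u$ on $M^{\hol}$ \emph{quasi-psh} if it is locally the sum of a psh function $\not\equiv-\infty$ and a bounded function. A coherent ideal $\fa$ that is non-zero on each component gives such a function $\log|\fa|$, defined up to $O(1)$.

A \emph{divisor over} $M$ is a regular prime divisor $D$ on a regular scheme, projective and birational over $M$. We write $\ord_D(u)$ for the generic Lelong number of $u$ along $D$. If $0<\ord_D(t)<\infty$, then $D$ defines the \emph{divisorial point} $x_D=r^{\ord_D(\cdot)/\ord_D(t)}$ of $M^{\an}$.

Let $\I(u)$ be the multiplier ideal, consisting of the germs $f$ with $|f|^2e^{-2u}$ locally integrable. We use three standard facts \cite{Dem}, \cite{DemB}, \cite[thm.~2.6]{DEL}.
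\begin{itemize}
\item The ideal $\I(mu)$ is coherent, and $u\le m^{-1}\log|\I(mu)|+O(1)$.
\item We have $\I(2u)\subset\I(u)^2$, and multiplier ideals commute with pull-back by submersions.
\item (Siu's inequality.) If $D_1,\dots,D_l$ are distinct regular prime divisors on $M$, then $u\le\sum_i\ord_{D_i}(u)\log|D_i|+O(1)$.
\end{itemize}
We define a usc function $u^{\NA}:M^{\an}\to[-\infty,0]$ by
$$u^{\NA}=\inf\{c\log|\fb|\ :\ c>0,\ u\le c\log|\fb|+O(1)\}.$$

\begin{lem}\label{lem NA}
\leavevmode
\begin{enumerate}
\item The functions $u_m=m^{-1}\log|\I(mu)|$ converge pointwise to $u^{\NA}$, and decrease when $m$ runs over the powers of $2$. Moreover $u^{\NA}(x_D)=\log r\cdot\ord_D(u)/\ord_D(t)$.
\item Let $F:M_1\to M$ be a morphism of regular projective $O$-schemes which maps each component onto a component. Then $(u\circ F)^{\NA}=u^{\NA}\circ F$.
\item The map $u\mapsto u^{\NA}$ is monotone, and commutes with sums, maxima and positive multiples. It sends $\log|\fa|$ to $\log|\fa|$, and $u^{\NA}=0$ if $\ord_D(u)=0$ for all $D$.
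\end{enumerate}
\end{lem}
\begin{proof}
Call a sequence of ideals $(\fa_m)$ \emph{adapted} to $u$ if $u\le m^{-1}\log|\fa_m|+O(1)$ for each $m$, and $m^{-1}\ord_D(\fa_m)\to\ord_D(u)$ for each divisor $D$ over $M$. We claim that then $m^{-1}\log|\fa_m|\to u^{\NA}$. These functions are at least $u^{\NA}$ by definition. Suppose that $u\le c\log|\fb|+O(1)$, and write $\fb=\gO(-\sum b_iD_i)$ on a log resolution. Then $\ord_{D_i}(u)\ge cb_i$. For $0<\eps<1$ and large $m$ we get $\ord_{D_i}(\fa_m)\ge m(1-\eps)cb_i$ for all $i$, so that $m^{-1}\log|\fa_m|\le(1-\eps)c\log|\fb|$. This proves the claim.

Next we show that $\I(mu)\gO_{M_1}$ is adapted to $u\circ F$. The first condition is clear, and gives one inequality in the second. For the other, we may replace $M_1$ by a modification and assume $D\subset M_1$. Let $\omega$ be a K\"ahler form on $M_1^{\hol}$, let $d$ be the relative dimension, and let $dV$ be a smooth volume form on $M^{\hol}$. The smooth fibers of $F$ have constant volume. By Fubini's theorem, if $f\in\I(mu)$ then $F^*(|f|^2e^{-2mu}dV)\wedge\omega^d$ is locally integrable. Near a fixed point of $D$, the form $F^*dV\wedge\omega^d$ dominates $|h|^2$ times a volume form, where $h$ is a non-zero maximal minor of the Jacobian matrix of $F$. Siu's inequality now gives
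$$\ord_D(f\circ F)>m\ord_D(u\circ F)-\ord_D(h)-1,$$
as required. Taking $F=\mathrm{id}$ gives (1), and the general case gives (2).

For (3), the sequences $\I(mu)\I(mu')$ and $\I(mu)+\I(mu')$ are adapted to $u+u'$ and $\max(u,u')$. The sequence $\fa^m$ is adapted to $\log|\fa|$, and the unit ideals are adapted to $u$ when all $\ord_D(u)$ vanish. The rest is clear from the definition.
\end{proof}

We also need uniform global generation, as in \cite[lem.~5.6]{BBJ}.

\begin{lem}\label{lem gg}
There is a line bundle $H$ on $M$ with the following property. For every line bundle $\Ld$ with a psh metric $\phi$, not identically $-\infty$ on any component, and every $m\ge0$, the sheaf $\gO(H+m\Ld)\otimes\I(m\phi)$ is globally generated.
\end{lem}
\begin{proof}
Let $H_0$ be very ample, let $d$ bound the dimension of the fibers of $M\to\Sp O$, and set $H=K_M+(d+1)H_0$. Over a small Stein open set of the base, $M^{\hol}$ is weakly pseudoconvex and $H_0$ is positive. By Nadel vanishing \cite{DemB}, the $j$-th direct image of $\gO(H+m\Ld-jH_0)\otimes\I(m\phi)$ vanishes for $1\le j\le d$. We conclude by relative Castelnuovo-Mumford regularity and GAGA.
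\end{proof}

\subsection{The limit of a psh family}
Let $L$ be any line bundle on a degeneration $X$.

\begin{defn}
A psh metric $\phi$ on $L$ over $X^{\hol}$ has \emph{logarithmic growth} if it is not identically $-\infty$ on any irreducible component, and $\phi\le\psi$ for some DFS metric $\psi$.
\end{defn}

Choose a resolution $\mu:X'\to X$, a regular model $\X'$ of $X'$, and a line bundle $\Ld'$ on $\X'$ extending $\mu^*L$. After twisting $\Ld'$ by a multiple of $\{t=0\}$, the weights of $\mu^*\phi$ are locally bounded above on $\X'^{\hol}$. Hence $\mu^*\phi$ extends to a psh metric on $\Ld'$. Let $u$ be its difference with a smooth metric on $\Ld'$, and set
$$(\mu^*\phi)^{\NA}=\phi_{\Ld'}+u^{\NA},\qquad \phi^{\NA}(x)=\max_{\mu(x')=x}(\mu^*\phi)^{\NA}(x').$$
By lemma~\ref{lem NA}, the usc metric $\phi^{\NA}$ does not depend on the choices. The divisorial points of $X^{\an}$ are the images of those of $X'^{\an}$. Each has a single preimage, so $\phi^{\NA}$ is given there by the same formula as in \cite[\S3.2]{PS}. The next lemma recovers the description of $\phi^{\NA}$ used in the introduction.

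\begin{lem}\label{lem usc}
Let $\psi$ be a DFS metric on $L$. Then $\phi^{\NA}\le\psi$ on $X^{\an}$ if and only if $\phi\le\psi+O(1)$ on $X^{\hol}$. In particular $\phi^{\hyb}=(\phi,\phi^{\NA})$ is usc on $X^{\hyb}$.
\end{lem}
\begin{proof}
The ``if'' part follows from lemma~\ref{lem NA}(3). For the converse, choose $\X'$ so that $\{t=0\}$ has simple normal crossings, with components $D_i$, and so that the base ideals of the sections defining $\psi$ are invertible. Then $\mu^*\psi-\phi_{\Ld'}=\sum c_i\log|D_i|$ on $X'^{\an}$ for some $c_i\in\Q$, and the same holds up to $O(1)$ on the complex side. Evaluating at $x_{D_i}$ gives $\ord_{D_i}(u)\ge c_i$, and Siu's inequality applies.

For the last assertion, $\phi^{\NA}$ is the infimum of such $\psi$ by density. Each $\psi+C$, with $C$ added on the complex part only, is a continuous metric on $X^{\hyb}$ which restricts to $\psi$ on $X^{\an}$, and it dominates $\phi^{\hyb}$ for large $C$.
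\end{proof}

\begin{lem}\label{lem div}
If $L$ is semi-ample and $\phi_0$ is a psh metric on $L^{\an}$ which agrees with $\phi^{\NA}$ at divisorial points, then $\mu^*\phi_0=(\mu^*\phi)^{\NA}$.
\end{lem}
\begin{proof}
The argument is standard, see \cite{BFJ2}. Let $g$ be a DFS function on $X'^{\an}$. Write $g=\sum c_i\log|D_i|$ on a model dominating $\X'$, as in the previous proof. At a point $x$, the numbers $\theta_i=\ord_{D_i}(t)\log|D_i|(x)/\log r$ are non-negative and sum to $1$. For every ideal $\fa$ on $\X'$ we have
$$g(x)=\sum\theta_i\,g(x_{D_i}),\qquad\log|\fa|(x)\le\sum\theta_i\log|\fa|(x_{D_i}).$$
Hence $\sup(f-g)=\max_i(f-g)(x_{D_i})$ for every pointwise limit $f$ of functions $c\log|\fa|+c'$ with $c>0$. This applies to the usc functions $\mu^*\phi_0-\phi_{\Ld'}$ and $u^{\NA}$. They therefore have the same DFS majorants, and are equal.
\end{proof}

\begin{lem}\label{lem fiber}
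Let $p:X'\to Z$ be a morphism of degenerations such that $\mu^*L$ is pulled back from $Z$. Then $(\mu^*\phi)^{\NA}$ is constant on each connected component of each fiber of $X'^{\an}\to Z^{\an}$.
\end{lem}
\begin{proof}
Let $z\in Z^{\an}$, and let $Y$ be a reduced irreducible component of $X'\times_Z\Hs(z)$. It is enough to prove constancy on $Y^{\an}$, where we trivialize $\mu^*L$ by a generator at $z$. By lemmas~\ref{lem NA} and~\ref{lem gg}, the metric becomes a usc function
$$f=\lim_m m^{-1}\max_i\log\|s_{m,i}\|,\qquad s_{m,i}\in H^0(Y,H),$$
where $\|\cdot\|$ is the model metric of $H$. If $y\in Y^{\an}$ lies over the generic point of $Y$, then $s\mapsto\|s\|(y)$ is a norm on the finite-dimensional $\Hs(z)$-vector space $H^0(Y,H)$. Up to a constant factor it dominates every semi-norm, so $f(y)=\max f$. Such points $y$ are dense in $Y^{\an}$ \cite{Poi}, and $f$ is usc. Thus $f$ is constant.
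\end{proof}

By Zariski's main theorem, $X'\to X^\nu$ has geometrically connected fibers. Lemma~\ref{lem fiber} shows that $(\mu^*\phi)^{\NA}$ is always the pull-back of $(\nu^*\phi)^{\NA}$. Condition (c) of Theorem A is therefore equivalent to
\begin{equation}\label{eq desc}
(\mu^*\phi)^{\NA}=\mu^*(\phi^{\NA}).
\end{equation}

\section{Pluripotential theory on singular spaces}\label{sec sing}
The goal of this section is the following statement.

\begin{theo}\label{theo NA}
Let $L$ be a semi-ample line bundle on a degeneration $X$, and let $\phi$ be a psh metric with logarithmic growth satisfying \eqref{eq desc}. Then $\phi^{\NA}$ is psh on $X^{\an}$.
\end{theo}

\subsection{Hulls}
Let $O$ be any noetherian $\C$-algebra and $t\in O$. The \emph{hull} of a compact set $E\subset V(O)$ is the compact set
$$\widehat E=\{x\in V(O)\ :\ |f(x)|\le\max_E|f|\ \text{ for all }f\in O\};$$
the empty set has empty hull. By Dini's lemma, a psh function has the same maximum on $E$ and on $\widehat E$. We need the following analogue of Rossi's principle.

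\begin{lem}\label{lem Rossi}
Let $h\in O$ and $n\ge1$. Then $\widehat E\cap\{h=0\}$ is contained in the hull of
$$T_n=\big(E\cap\{|h|\le r^n\}\big)\cup\big(\widehat E\cap\{|h|=r^n\}\big).$$
\end{lem}
\begin{proof}
Otherwise there are $x\in\widehat E$ with $h(x)=0$ and $f\in O[t^{-1}]$ such that $|f(x)|>1$ and $|f|<1$ on $T_n$. Let $\mathcal B$ be the separated completion of $O[t^{-1}]$ for the semi-norm $\max_E|\cdot|$; its Berkovich spectrum is $\widehat E$. Let $\mathcal B'$ be the quotient of the Tate algebra $\mathcal B\{T\}$ by the closure of the ideal $(fT-1)$. Its spectrum is $S=\widehat E\cap\{|f|\ge1\}$, which does not meet $T_n$.

Set $g=h/t^n$. Then $|g|\ne1$ on $S$, and $|g|>1$ on $E\cap S$. By \cite[cor.~1.2.4, thm.~1.3.1]{Ber}, the element $e_0=(1-g)^{-1}$ exists in $\mathcal B'$ and $e_0^2-e_0$ is topologically nilpotent. The binomial series defines an idempotent
$$e=\tfrac12+(e_0-\tfrac12)\big(1+4(e_0^2-e_0)\big)^{-1/2}\in\mathcal B',$$
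equal to $1$ where $|g|<1$ and to $0$ where $|g|>1$.

Lift $e$ to $\sum_ja_jT^j$, with $\|a_j\|\le C$, and put $F_m=\sum_{j\le m}a_jf^{m-j}\in\mathcal B$. Where $|f|\le1$ we have $|F_m|\le C$. On $S$ we have
$$|F_m-ef^m|=\Big|\sum_{j>m}a_jf^{m-j}\Big|\le C.$$
Since $e$ vanishes on $E\cap S$, it follows that $|F_m|\le C$ on $E$. But $e(x)=1$, so $|F_m(x)|=|f(x)|^m$ for large $m$. This contradicts $x\in\widehat E$.
\end{proof}

Envelopes of metrics can be read from hulls in a cone. Let $G$ be a graded quotient of $O[\xi_0,\dots,\xi_N]$, let $\Zs=\Proj G$, and write $|\xi|=\max_i|\xi_i|$. A point $q\in V(G)$ with $|\xi(q)|>0$ has an image $[q]\in\Zs^{\an}$. We identify a function $g$ on $\Zs^{\an}$ with the metric $\log|\xi|+g$ on $\gO(1)$, and this defines the function $Qg$.

\begin{lem}\label{lem cone}
Let $g>0$ be continuous on $\Zs^{\an}$, and let $E\subset V(G)$ be the compact set where $\xi=0$ or $\log|\xi(q)|+g([q])\le0$. For each $x\in\Zs^{\an}$ there is $q\in\widehat E$ with $[q]=x$ and $\log|\xi(q)|=-Qg(x)<0$.
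\end{lem}
\begin{proof}
For $f_m\in G$ of degree $m$, let $\|f_m\|=|f_m|/|\xi|^m$, a function on $\Zs^{\an}$. For $0<\rho\le1$, the Gauss semi-norm $|\sum_mf_m|=\max_m\rho^m\|f_m\|(x)$ is a point $q(x,\rho)\in V(G)$ over $x$, at which $|\xi|=\rho$.

Let $f=\sum f_m$. The points $q(x,e^{-g(x)})$ lie in $E$, so $\|f_m\|e^{-mg}\le\max_E|f|$ on $\Zs^{\an}$ for each $m$. By definition of $Q$, the same inequality holds with $Qg$ in place of $g$. As $Qg\ge\min g>0$, the point $q(x,e^{-Qg(x)})$ is defined, and it lies in $\widehat E$.
\end{proof}

\subsection{A criterion for semi-positivity}

\begin{prop}\label{prop crit}
Let $v$ be a bounded usc function on $V(O)$. Assume the following.
\begin{enumerate}
\item[(i)] For each radical ideal $I\ne O$ there is $h\in O\setminus I$ such that, for every continuous $\psi>v$ on $V(O/I)$, we have $v\le Q\psi$ on $V(O/I)\cap\{h\ne0\}$.
\item[(ii)] There is a bounded psh function $w$ on $V(O)$ such that $w-v$ is usc.
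\end{enumerate}
Then $v$ is psh.
\end{prop}
\begin{proof}
Both assumptions pass to quotients of $O$. By noetherian induction we may assume that $O$ is reduced, and that $v$ is psh on $V(O/(h))$, where $h$ is given by (i) for $I=0$. Let $\psi>v$ be continuous. Adding the same constant to both, we assume $\psi>0$. In $V(O[\zeta])$, consider
$$E=\{\psi+\log|\zeta|\le0\},\qquad\tilde v=\max(v+\log|\zeta|,0).$$
It suffices to prove that $\tilde v=0$ on $\widehat E$. Indeed, lemma~\ref{lem cone} with $N=0$ then gives $v\le Q\psi$, and lemma~\ref{lem Q} applies.

Clearly $\tilde v=0$ on $E$. On $\widehat E$ we have $Q\psi+\log|\zeta|\le0$, so by (i) the function $\tilde v$ also vanishes on $\widehat E\cap\{h\neq0\}$. In particular it vanishes on the sets $T_n$ of lemma~\ref{lem Rossi}. It remains to treat $S=\widehat E\cap\{h=0\}$, which we may assume non-empty.

For every FS function $g$ on $V(O[\zeta])$, lemma~\ref{lem Rossi} gives
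$$\max_S(w+g)\le\max_{T_n}(w+g)=\max_{T_n}(w-\tilde v+g)\le\max_{\widehat E\cap\{|h|\le r^n\}}(w-\tilde v+g).$$
The function $w-\tilde v=\min(w-v-\log|\zeta|,w)$ is usc by (ii). Letting $n\to\infty$, we obtain
\begin{equation}\label{eq key}
\max_S(w+g)\le\max_S(w-\tilde v+g).
\end{equation}
Let $j\ge1$ be an integer. By the induction hypothesis, $j\tilde v$ is a decreasing limit on $S$ of restrictions of FS functions. Dini's lemma and \eqref{eq key} yield
$$\max_S(w+j\tilde v)\le\max_S\big(w+(j-1)\tilde v\big).$$
Therefore $w+j\tilde v\le\max_Sw$ on $S$ for all $j$. Since $w$ is bounded, $\tilde v=0$ on $S$.
\end{proof}

\subsection{Germs of complex spaces}

\begin{theo}\label{theo germ}
Let $O$ be a reduced analytic local algebra, $t$ a non-zero-divisor in its maximal ideal, and $\mu:M\to\Sp O$ a resolution. Let $u$ be a psh function on $M^{\hol}$ with $u\ge c\log|t|$ for some integer $c>0$. If $u^{\NA}=v\circ\mu$ for a function $v$ on $V(O)$, then $v$ is psh.
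\end{theo}
\begin{proof}
The function $v$ is usc, and $c\log r\le v\le0$. We check the assumptions of prop.~\ref{prop crit}.

\emph{Step 1: proof of (i).} Let $H$ be as in lemma~\ref{lem gg}, and let $\|\cdot\|$ be its model metric. Let $\sigma_1,\dots,\sigma_l$ generate the $O$-module $H^0(M,H)$; they generate $H$. For each $m$ there are finitely many $s_{m,i}\in H^0(M,H)$ with $u_m=m^{-1}\max_i\log\|s_{m,i}\|$.

Let $\fp$ be a minimal prime over $I$, and let $Y\subset M$ be the closure of a closed point of the fiber of $\mu$ over $\fp$. Then $Y\to\Sp O/\fp$ is proper and generically finite. Choose $h\notin\fp$ which lies in all other minimal primes over $I$, such that over $\{h\ne0\}$ this map is finite and free and $H|_Y$ has a generator $e$. Fix a basis. After multiplying $e$ by a negative power of $h$, the matrices of multiplication by the $\sigma_j/e$ have entries in $O/\fp$.

For every $s\in H^0(M,H)$, the characteristic polynomial $T^d+a_1(s)T^{d-1}+\dots+a_d(s)$ of $s/e$ then has coefficients in $O/\fp$, which we lift to $O$. Since the $\sigma_j/e$ generate the unit ideal over $\{h\ne0\}$, there is also an integer $N$ such that
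$$|h|^N\le\max_j|\sigma_j/e|\le1\quad\text{on }Y^{\an}\cap\{h\ne0\}.$$
Thus $|h|^N\|s\|\le|s/e|\le\|s\|$ on this set.

A point $x\in V(O/I)$ with $h(x)\ne0$ lies in $V(O/\fp)$. By the theory of Newton polygons, $\max_j|a_j(s)(x)|^{1/j}$ is the maximum of $|s/e|$ over the points of $Y^{\an}$ above $x$. Consider the singular FS function
$$g_m=m^{-1}\log|h|+m^{-1}\max_{i,j}j^{-1}\log|a_j(s_{m,i})|.$$
Since $u_m\ge v\circ\mu$, we have for all $x\in V(O/I)$
$$v(x)+\frac{N+1}m\log|h(x)|\le g_m(x)\le\max_{\mu^{-1}(x)}u_m.$$
If $\psi>v$ is continuous on $V(O/I)$, Dini's lemma shows that $g_m\le\psi$ when $m$ is a large power of $2$. Hence $Q\psi\ge v$ wherever $h\ne0$.

\emph{Step 2: proof of (ii).} Let now $\fp$ be a minimal prime of $O$, and $M_\fp$ the corresponding component of $M$. Choose $z_2,\dots,z_n\in O$ completing $t$ to a system of parameters of $O/\fp$. We get a homomorphism $O_0=\C\{t,z_2,\dots,z_n\}\to O$, for which $O/\fp$ is a finite extension of $O_0$. Let $\tilde O$ be the integral closure of $O_0$ in a Galois closure of this extension, with group $\Gamma$.

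Choose a resolution $M_1$ of $\Sp\tilde O$ such that for each $\gamma\in\Gamma$ the composition
$$F_\gamma:M_1\to\Sp\tilde O\xrightarrow{\gamma}\Sp\tilde O\to\Sp O/\fp\dashrightarrow M_\fp$$
is a morphism. Let $F:M_1\to\Sp O_0$ be the structure map. Outside a hypersurface of $(\C^n,0)$, the map $F$ is an unramified Galois cover and the psh function $\sum_\gamma u\circ F_\gamma$ is invariant. It descends there to a psh function $W$, which is bounded above and so extends to $(\C^n,0)$. The identity
$$W\circ F=\sum_{\gamma\in\Gamma}u\circ F_\gamma$$
holds almost everywhere, hence everywhere.

As $W\ge c|\Gamma|\log|t|$, each ideal $\I(mW)\subset O_0$ contains a power of $t$. By lemma~\ref{lem NA}(1), $W^{\NA}$ is a bounded psh function on $V(O_0)$. Let $w_\fp$ be its pull-back to $V(O)$. Lemma~\ref{lem NA}(2) and (3) give
$$(w_\fp-v)\circ\mu\circ F_1=\sum_{\gamma\ne1}u^{\NA}\circ F_\gamma\quad\text{on }M_1^{\an}.$$
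The right-hand side is usc, so $w_\fp-v$ is usc on $V(O/\fp)$.

Finally let $w=\sum_\fp w_\fp$, the sum running over the minimal primes. Then $w-v$ is usc on each of the finitely many closed sets $V(O/\fp)$, hence on $V(O)$.
\end{proof}

\subsection{Proof of theorem \ref{theo NA}}
We will apply theorem~\ref{theo germ} along the vertex of a cone. The following lemma turns germs into global functions.

\begin{lem}\label{lem flat}
Let $G\to O$ be a flat homomorphism of noetherian $\C$-algebras, $t\in G$ a non-zero-divisor, and $\pi:V(O)\to V(G)$ the induced map.
\begin{enumerate}
\item If $\Psi$ is continuous on $V(G)$, then $Q(\Psi\circ\pi)\le(Q\Psi)\circ\pi$.
\item Assume that $O$ is local, and let $\mathfrak n\subset G$ be the preimage of its maximal ideal. Every $q\in V(G)$ with $\{f:|f(q)|<1\}\subset\mathfrak n$ lies in the image of $\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By density and homogeneity we may assume $\Psi=\log|\fa|-\log|\fb|$, for ideals $\fa,\fb\subset G$ containing a power of $t$. On the blow-up $\Zs$ of $\fa\fb$, the fractional ideal $\mathscr J=\fa\gO_\Zs\cdot(\fb\gO_\Zs)^{-1}$ is invertible.

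Let $f\in O[t^{-1}]$ satisfy $\log|f|<m\Psi\circ\pi$. Let $\Sp C$ be an affine chart of $\Zs\otimes_GO$ on which $\mathscr J$ has a generator $e$. Then $|f/e^m|<1$ on $V(C)$, which is the Berkovich spectrum of the $t$-adic completion of $C[t^{-1}]$. By the spectral radius formula \cite[thm.~1.3.1]{Ber}, $(f/e^m)^n\in C$ for large $n$. Flat base change gives, for large $n$,
$$f^n\in H^0(\Zs\otimes_GO,\mathscr J^{mn})=H^0(\Zs,\mathscr J^{mn})\otimes_GO.$$
Thus $f^n$ is an $O$-linear combination of elements $f_i\in G[t^{-1}]$ with $\log|f_i|\le mn\Psi$. It follows that $m^{-1}\log|f|\le(Q\Psi)\circ\pi$.

(2) The point $q$ gives a map from $G_{\mathfrak n}$ to the valuation ring $\Hs(q)^\circ$. The ring $C=\Hs(q)^\circ\otimes_{G_{\mathfrak n}}O$ is faithfully flat over $\Hs(q)^\circ$, so $t$ is neither a unit nor a zero-divisor in $C$. The $t$-adic completion of $C[t^{-1}]$ is then a non-zero Banach $\Hs(q)$-algebra. Its spectrum is non-empty \cite[thm.~1.2.1]{Ber}, and any point of it gives a preimage of $q$.
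\end{proof}

\begin{proof}[Proof of theorem \ref{theo NA}]
\emph{Step 1: reduction to very ample $L$.} Let $p:X\to X_1$ be as in lemma~\ref{lem ample}. Then $\phi=p^*\phi_1$, where $\phi_1$ is psh with logarithmic growth. By lemma~\ref{lem fiber} and \eqref{eq desc}, the restriction of $\phi^{\NA}$ to a fiber of $X^{\an}\to X_1^{\an}$ takes finitely many values and has closed level sets. The fiber is connected, so $\phi^{\NA}=p^*\psi$ for a metric $\psi$ on $L_1^{\an}$.

Let $\mu_1:X_1'\to X_1$ be a resolution, with a regular model $\X_1'$. We may choose $\X'$ so that the union of those components which dominate a component of $X_1$ maps onto $\X_1'$. Lemma~\ref{lem NA}(2) then gives $(\mu_1^*\phi_1)^{\NA}=\mu_1^*\psi$. Thus $\phi_1$ satisfies \eqref{eq desc} and $\phi_1^{\NA}=\psi$, so we may replace $X$ by $X_1$.

\emph{Step 2: passing to the cone.} Embed $X$ by $L$. Let $\X\subset\CP^N_R$ be its closure, and $G$ the reduced homogeneous coordinate ring of $\X$. Let $\mu:\X'\to\X$ be a resolution. After adding a multiple of $\log|t|$ to $\phi$, we assume that $\mu^*\phi$ extends to a psh metric on $\mu^*\gO(1)$.

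Write $\phi^{\NA}=\log|\xi|+f$, and let $g>f$ be continuous on $X^{\an}$. By lemma~\ref{lem Q}, we must show that $f\le Qg$. Choose an integer $c>0$ with $g-c\log r>0$. Define functions on $V(G)$ by
$$v(q)=\max\big(f([q])+\log|\xi(q)|,\,c\log r\big),\qquad\Psi(q)=\max\big(g([q])+\log|\xi(q)|,\,c\log r\big),$$
both being $c\log r$ where $\xi=0$. Then $\Psi$ is continuous and $v\le\Psi$.

We claim that $v(q)\le Q\Psi(q)$ whenever $|\xi(q)|<1$. The ideal $\{a\in G:|a(q)|<1\}$ contains $t$ and the $\xi_i$. It is thus contained in the maximal ideal of a point $y$ of the cone lying over $P$, with $t=\xi=0$. Let $O$ be the analytic local ring of the cone at $y$. It is reduced and flat over $G$, and $q$ lies in the image of $\pi:V(O)\to V(G)$ by lemma~\ref{lem flat}(2).

The total space of $\mu^*\gO(-1)$ is a resolution of $\Sp G$, and its base change $M$ is a resolution of $\Sp O$. The metric $\mu^*\phi$ defines a psh function $U$ on this total space. Locally $U$ is the sum of a weight of $\mu^*\phi$ and of $\log|\zeta|$, where $\zeta$ is the fiber coordinate. Since multiplier ideals commute with submersions, lemma~\ref{lem NA} and \eqref{eq desc} show that $\max(U,c\log|t|)^{\NA}$ is the pull-back of $v\circ\pi$ to $M^{\an}$. By theorem~\ref{theo germ}, $v\circ\pi$ is psh. Lemmas~\ref{lem Q} and~\ref{lem flat}(1) give
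$$v\circ\pi\le Q(\Psi\circ\pi)\le(Q\Psi)\circ\pi,$$
which proves the claim.

\emph{Step 3: conclusion.} Let $x\in X^{\an}$. Lemma~\ref{lem cone}, applied to $g-c\log r$, gives a point $q$ in the hull of $E=\{\Psi=c\log r\}$ with $[q]=x$ and $\log|\xi(q)|=c\log r-Qg(x)<0$. By step 2,
$$f(x)+c\log r-Qg(x)\le v(q)\le Q\Psi(q)\le\max_E\Psi=c\log r.$$
Hence $f(x)\le Qg(x)$.
\end{proof}

\section{Psh metrics on singular hybrid spaces}\label{sec hyb}
\subsection{Proof of Theorem B}
We start with an approximation lemma on the complex side, valid up to the boundary of $P$. In its proof, hulls are ordinary polynomial hulls.

\begin{lem}\label{lem cplx}
Let $\X\subset\CP^N_R$ be a closed subscheme, and let $\X_P$ be its set of complex points over $P$. Let $\theta$ be a bounded usc metric on $\gO(1)$ over $\X_P$ which is subharmonic along all holomorphic disks in $\X_P$. Then $\theta$ is the decreasing limit on $\X_P$ of a net of metrics $n^{-1}\max_j\log|s_j|$, where the $s_j$ generate $\gO(n)$ on $\X$.
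\end{lem}
\begin{proof}
Let $\mathcal C\subset\C^{N+1}\times P$ be the cone over $\X_P$, including the set $\{\xi=0\}$. Let $U:\mathcal C\to\R_{\ge0}$ be the norm defined by $\theta$. It is usc and subharmonic along disks. The hull $\widehat E$ of a compact set $E\subset\mathcal C$ lies in $\mathcal C$, and we claim that
\begin{equation}\label{eq hull}
U\le\max_EU\quad\text{on }\widehat E.
\end{equation}
Suppose first that $E$ lies over the interior $P^\circ$. There $U$ is psh. A psh function on a closed analytic subset of a Stein manifold extends to a psh function on the manifold \cite{Col}, \cite[thm.~A]{CGZ}. In the convex domain $\C^{N+1}\times P^\circ$, psh hulls and polynomial hulls coincide \cite[thm.~4.3.4]{Hor}. This proves \eqref{eq hull} in this case.

In general we use induction on the dimension of the polydisk, the case of a point being covered by the above. Let $a>\max_EU$. A point of $\widehat E$ over $\partial P$ lies in a slice $\{z_j=\beta\}$, where $z_j$ is a coordinate of $P$ and $\beta$ is on the corresponding boundary circle. Multiplying by powers of a polynomial in $z_j$ which peaks at $\beta$, we see that the point lies in the hull of $E\cap\{z_j=\beta\}$. By induction, $U<a$ on the part of $\widehat E$ over $\partial P$. By semi-continuity the same holds over $P\setminus P_1^\circ$, for some closed polydisk $P_1\subset P^\circ$. Rossi's local maximum principle \cite{Ros} says that $\widehat E|_{P_1}$ is contained in the hull of $E|_{P_1}\cup\widehat E|_{\partial P_1}$. The first case gives $U<a$ on $\widehat E|_{P_1}$ too, and \eqref{eq hull} follows.

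Now let $\psi>\theta$ be continuous, and let $E\subset\mathcal C$ be its closed unit disk bundle, so that $\max_EU<1$. Let $x\in\X_P$, and pick $q\in\mathcal C$ over $x$ with $U(q)=1$. By \eqref{eq hull}, $\rho q\notin\widehat E$ for some $\rho\in(0,1)$, where scalars act on $\xi$. Suppose that $|s(q)|\le\max_E|s|$ for all polynomials $s$ homogeneous in $\xi$. Cauchy's estimates would give $|F(\rho q)|\le(1-\rho)^{-1}\max_E|F|$ for every polynomial $F$, and taking powers would give $\rho q\in\widehat E$.

So some homogeneous $s$ satisfies $|s(q)|>1\ge\max_E|s|$, and its degree $n$ is necessarily positive. This means that $n^{-1}\log|s|\le\psi$ everywhere and $n^{-1}\log|s|>\theta$ at $x$. We conclude by taking finite maxima of such metrics and of $\log|\xi|-C$, as in the proof of lemma~\ref{lem Q}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The conditions hold for FS metrics and are preserved by decreasing limits, so they are necessary. Conversely, let $(\phi,\phi_0)$ be a usc metric satisfying them. The metric $\phi_0$ is a limit of FS metrics, so by lemma~\ref{lem ample} the pair descends to $X_1$. We may thus assume that $L$ is very ample.

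Let $\chi=m^{-1}\max_{i\le N}\log|s_i|$ be an FS metric whose restriction $\chi_0$ to $X^{\an}$ satisfies $\chi_0>\phi_0$. We add to the $s_i$ sections $t^n\sigma_j$, where the $\sigma_j$ embed $X$ and $n$ is large. This does not change $\chi_0$, and the $s_i$ now define an embedding. Let $\X\subset\CP^N_R$ be the closure of the image.

Since $(\phi,\phi_0)$ is usc and $X^{\hyb}$ is compact, there is $\eps>0$ such that $\phi\le\chi+\eps\log|t|$ on $X_P$ for small $|t|$. For each $C>0$, the metric $\phi_C=\max(\phi,\chi-C)$ is therefore equal to $\chi-C$ near $t=0$. So $m\phi_C$ extends to a metric on $\gO(1)$ over $\X_P$ to which lemma~\ref{lem cplx} applies.

The approximating metrics are given by sections which generate on the model $\X$. Hence they all restrict on $X^{\an}$ to the model metric $m\chi_0$. They form a decreasing net on $X^{\hyb}$, and $(\phi_C,\chi_0)$ is psh. Letting $C\to\infty$ shows that $(\phi,\chi_0)$ is psh. Letting $\chi_0$ decrease to $\phi_0$ concludes the proof, by lemma~\ref{lem Q}.
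\end{proof}

\subsection{Proof of Theorem A}\label{sec proof A}
We first prove (2). Clearly (a) implies (b). If (b) holds, then $(\mu^*\phi)^{\NA}$ is pulled back from $X^{\an}$ by lemma~\ref{lem div}, which gives (c). Assume (c). Then $\phi^{\NA}$ is psh by theorem~\ref{theo NA}, and $\phi^{\hyb}$ is usc by lemma~\ref{lem usc}. Theorem B gives (a). If $X$ is unibranch then (c) is automatic, and this proves (1).

For (3), let $x_1\ne x_2$ be points of $X^{\nu,\an}$ with the same image. After replacing $L$ by a multiple, there is $h\in H^0(X,L)$ vanishing on the non-normal locus of $X$, but not identically on any component. Choose an FS metric $\chi$ on $L$ with $\chi\ge\log|h|+1$ on $X^{\hol}$, and set
\begin{equation}\label{eq eta}
\eta=\chi-\log(\chi-\log|h|).
\end{equation}
The function $(a,b)\mapsto a-\log(a-b)$ is convex and non-decreasing in both variables on $\{a-b\ge1\}$. Hence $\eta$ is a psh metric, and it tends to $-\infty$ along $\{h=0\}$. For each $\eps>0$ we have
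$$\eps(\log|h|-\chi)-C_\eps\le\eta-\chi\le0.$$
All generic Lelong numbers of $\eta-\chi$ therefore vanish, and $(\mu^*\eta)^{\NA}=\mu^*\chi$ by lemma~\ref{lem NA}(3).

As $\nu^*L$ is ample, it has an FS metric $\alpha$ such that $\alpha-\nu^*\chi$ takes different values at $x_1$ and $x_2$. The map $\nu$ is an isomorphism over $\{h\ne0\}$, and we define there
$$\phi=\max\big(\tfrac12(\alpha+\eta),\ \chi+C\log|t|\big).$$
Near $\{h=0\}$ the maximum is equal to its second term. Thus $\phi$ extends to a continuous psh metric on $X^{\hol}$, with logarithmic growth. For large $C$, lemma~\ref{lem NA}(3) gives $(\nu^*\phi)^{\NA}=\frac12(\alpha+\nu^*\chi)$. This metric takes different values at $x_1$ and $x_2$, so (c) fails. \qed

\medskip
It remains to relate our unibranch condition to the usual ones.

\begin{prop}\label{prop unib}
If $X^{\hol}$ is locally irreducible, then $X$ is unibranch. If $k=0$ and $K=\C((t))$, then $X$ is unibranch if and only if the normalization of the scheme $X_K$ is bijective.
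\end{prop}
\begin{proof}
In the first case $\nu$ is injective on complex points. The complement of the diagonal in $X^\nu\times_XX^\nu$ has no complex point, so it is empty by GAGA. Thus $\nu$ is universally injective.

Let $k=0$. The map $\nu_K$ is the normalization of $X_K$. Let $S\subset X_K$ be the constructible set over which its geometric fibers have at least two points. Over the complement of $S$, both $\nu_K$ and its analytification are injective. If $S$ is finite, it consists of closed points, over which these two maps have the same fibers.

If $S$ is infinite, we show that neither map is injective. The set $S$ contains a smooth locally closed curve with an \'etale coordinate $z$, over which the reduced preimage is finite \'etale of degree at least $2$. Choose a point of this curve over a finite extension $K'/K$, all of whose geometric preimages are defined over $K'$. By the implicit function theorem, nearby $K'$-points have the same property. The primitive elements of $K'/K$ are dense in $K'$, so at one of these points $z$ generates $K'$. This gives a closed point of $X_K$ with residue field $K'$ and several preimages.
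\end{proof}

\begin{ex}
The canonical extension is always psh on the family of nodal cubics $y^2z=x^2(x+tz)$, because the two branches at the node are conjugate over $K$. It is not always psh on the constant family $y^2z=x^2(x+z)$, polarized by $\gO(1)$.
\end{ex}

\subsection{The one-parameter case}

\begin{cor}\label{cor one}
Let $k=0$, let $L$ be semi-ample, and let $\phi$ be psh with logarithmic growth.
\begin{enumerate}
\item The psh extensions of $\phi$ to $X^{\hyb}$ are the pairs $(\phi,\phi_0)$, where $\phi_0$ is psh on $X^{\an}$ and $\phi_0\ge\phi^{\NA}$. If $X$ is unibranch, $\phi^{\hyb}$ is the smallest one.
\item If $\phi$ is continuous and has a continuous extension to $X^{\hyb}$, then this extension equals $\phi^{\hyb}$ and is psh, whatever the singularities of $X$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) If $\phi_0\ge\phi^{\NA}$ is psh, then $(\phi,\phi_0)$ is usc by lemma~\ref{lem usc}, hence psh by Theorem B. Conversely, assume that $(\phi,\phi_0)$ is usc, and let $\psi>\phi_0$ be a DFS metric. Then $\phi\le\psi$ for small $|t|$. As $k=0$, this gives $\phi\le\psi+O(1)$ over a neighbourhood of $P$, so $\phi^{\NA}\le\psi$. Thus $\phi^{\NA}\le\phi_0$.

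(2) Let $(\phi,\phi_0)$ be the extension, and let $\eps>0$. Choose a DFS metric $\psi$ with $|\phi_0-\psi|<\eps|\log r|$. Then $|\phi-\psi|\le\eps|\log|t||+O(1)$. By lemma~\ref{lem NA}(3), $|(\mu^*\phi)^{\NA}-\mu^*\psi|\le\eps|\log r|$. Hence $(\mu^*\phi)^{\NA}=\mu^*\phi_0$, and Theorem A(2) applies.
\end{proof}

\begin{ex}
A question in \cite[\S3.2]{PS}, taken from \cite[question~1]{Fav}, asks whether $\phi^{\hyb}$ is continuous as soon as $\phi$ and $\phi^{\NA}$ are. The metric \eqref{eq eta} shows that it need not be. On the trivial family with fiber $\CP^1$, let $h$ be a homogeneous coordinate, and set $\phi=\max(\eta,\chi+\log|t|)$. Then $\phi$ is continuous and psh, and $\phi^{\NA}=\chi$. However $\lambda\cdot(\phi-\chi)=\log r$ along $\{h=0\}$, and this does not tend to $0$ with $t$.
\end{ex}

\section{Arbitrary line bundles}\label{sec any}
We now prove Theorem C. We may assume that $X$ is connected, hence integral. The main point is to find a single linear system whose singularities are no worse than those of $\phi$.

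\begin{prop}\label{prop dom}
Under the assumptions of Theorem C, the metric $\phi+\eps\chi$ is bounded above on $X^{\hol}$ by a singular FS metric on $L+\eps H$.
\end{prop}
\begin{proof}
Choose a normal model $\X$ and a line bundle $\Ld$ extending $L$ on which the weights of $\phi$ are locally bounded above. By normality $\phi$ extends to a psh metric on $\Ld$ \cite{GR}. Choose $\Ns$ such that $\Ns$ and $\Ld_1=\Ld+\Ns$ are very ample on $\X$. Let $\chi_\Ns$ and $\chi_1$ be FS metrics on them, given by sections which generate on $\X$, and write $\|\cdot\|$ for all induced norms. Set $f=\phi-\chi_1+\chi_\Ns$.

Fix an integer $q\ge2$, let $C=q(q+1)$, and let $s$ be a non-zero section of $\Ns$. The psh metric $\phi+\log|s|$ on $\Ld_1$ equals $\chi_1+u$, where $u=f+\log\|s\|$ is bounded above.

\emph{Step 1: adding a parameter.} We regard $\X\times\D^*$ as a normal degeneration over the polydisk $P\times\bar\D_r$, whose last coordinate $\tau$ now plays the role of $t$. Pull back $\chi_1+u$ to it. By lemma~\ref{lem usc}, its non-archimedean limit is strictly smaller than the DFS metric
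$$\psi=\chi_1+\max(\log\|s\|,C\log|\tau|)-\log|\tau|.$$
By Theorem A, there is an FS metric $m^{-1}\max_j\log|S_j|$ between the two on the non-archimedean fiber. We may assume that $q$ divides $m$. Lemma~\ref{lem usc} gives, on the complex side,
\begin{equation}\label{eq S}
e^{mu}\le C_1\max_j\|S_j\|.
\end{equation}

\emph{Step 2: Laurent coefficients.} Write $S_j=\sum_nS_{j,n}\tau^n$, with $S_{j,n}\in H^0(\X,m\Ld_1)$. Evaluating $\log|S_j|\le m\psi$ at the divisorial point $\ord_\tau$ shows that only indices $n\ge-m$ occur.

Let $D$ be a prime divisor of $\X$ with $a=\ord_D(s)>0$. Evaluate the same inequality at the monomial valuation with weights $C/a$ on $D$ and $1$ on $\tau$. We get
$$\frac Ca\ord_D(S_{j,n})+n\ge m(C-1).$$
For $n\le qm$ this implies $\ord_D(S_{j,n})\ge am(1-1/q)$. By normality, for such $n$,
$$S_{j,n}=s^{m(1-1/q)}\sigma_{j,n},\qquad\sigma_{j,n}\in H^0\big(\X,m\Ld+\tfrac mq\Ns\big).$$
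Let $\|\sigma\|$ be the maximum of the finitely many $\|\sigma_{j,n}\|$. By \eqref{eq S}, for $0<|\tau|\le r$,
$$e^{mu}\le C_2\big(|\tau|^{-m}\|s\|^{m(1-1/q)}\|\sigma\|+|\tau|^{qm}\big).$$
At a point where $u$ is finite, take $|\tau|=\delta e^{u/q}$. If the constant $\delta$ is small enough, the last term is absorbed by the left-hand side. We obtain
\begin{equation}\label{eq sigma}
(1+\tfrac1q)f+\tfrac2q\log\|s\|\le m^{-1}\log\|\sigma\|+O(1).
\end{equation}

\emph{Step 3: conclusion.} Let $s$ run over finitely many sections generating $\Ns$, and take the maximum of the inequalities \eqref{eq sigma}. We get a singular FS metric $\beta$ on $\Ld+q^{-1}\Ns$ such that
$$\phi+\frac2{q+1}\chi_\Ns\le\frac{q\beta+\chi_1}{q+1}+O(1).$$
For large $q$, the $\Q$-line bundle $\eps H-\frac2{q+1}\Ns$ is ample on $X$. Any FS metric on it dominates $\eps\chi-\frac2{q+1}\chi_\Ns+O(1)$, once a large multiple of $-\log|t|$ is added. Adding the two inequalities proves the proposition.
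\end{proof}

\begin{proof}[Proof of Theorem C]
We replace $(L,\phi)$ by a multiple of $(L+\eps H,\phi+\eps\chi)$. By prop.~\ref{prop dom}, we may then assume that $\phi\le\max_j\log|\sigma_j|$ for sections $\sigma_j$ of $L$. We must show that $\phi^{\hyb}$ is a decreasing limit of singular FS metrics.

Choose a resolution $\mu:X'\to X$ on which $\mu^*\sigma_j=s_F\sigma_j'$, where $s_F$ is the canonical section of an effective divisor $F$ and the $\sigma_j'$ generate $L'=\mu^*L-F$. Outside $F$, the psh metric $\mu^*\phi-\log|s_F|$ is bounded above by $\max_j\log|\sigma'_j|$. It therefore extends to a psh metric $\phi'$ on $L'$ with logarithmic growth. Since $X$ is normal, \eqref{eq desc} holds, and lemma~\ref{lem NA}(3) gives
$$\mu^*(\phi^{\hyb})=\phi'^{\,\hyb}+\log|s_F|\quad\text{on }X'^{\hyb}.$$
By Theorem A, $\phi'^{\,\hyb}$ is the decreasing limit of a net of FS metrics $\chi_i$ on $L'$. As $\mu_*\gO_{X'}=\gO_X$, the metrics $\chi_i+\log|s_F|$ are pull-backs of singular FS metrics on $L$. These decrease to $\phi^{\hyb}$, because $X'^{\hyb}\to X^{\hyb}$ is surjective.
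\end{proof}

\begin{thebibliography}{BBHJ22}

\bibitem[AT19]{AT}
D.~Abramovich and M.~Temkin.
Functorial factorization of birational maps for qe schemes in characteristic 0.
{\em Algebra Number Theory}, 13:379--424, 2019.

\bibitem[BBHJ22]{BBHJ}
A.~Botero, J.~Burgos~Gil, D.~Holmes, and R.~de~Jong.
Chern-Weil and Hilbert-Samuel formulae for singular Hermitian line bundles.
{\em Doc. Math.}, 27, 2022.

\bibitem[BBJ21]{BBJ}
R.~Berman, S.~Boucksom, and M.~Jonsson.
A variational approach to the Yau-Tian-Donaldson conjecture.
{\em J. Amer. Math. Soc.}, 34:605--652, 2021.

\bibitem[Ber90]{Ber}
V.~Berkovich.
{\em Spectral theory and analytic geometry over non-Archimedean fields}.
Mathematical Surveys and Monographs 33, AMS, 1990.

\bibitem[Ber09]{Ber3}
V.~Berkovich.
A non-Archimedean interpretation of the weight zero subspaces of limit mixed Hodge structures.
In {\em Algebra, arithmetic, and geometry I}, pages 49--67. Birkh\"auser, 2009.

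\bibitem[BFJ08]{BFJ0}
S.~Boucksom, C.~Favre, and M.~Jonsson.
Valuations and plurisubharmonic singularities.
{\em Publ. RIMS}, 44:449--494, 2008.

\bibitem[BFJ16]{BFJ2}
S.~Boucksom, C.~Favre, and M.~Jonsson.
Singular semipositive metrics in non-Archimedean geometry.
{\em J. Algebraic Geom.}, 25:77--139, 2016.

\bibitem[BJ17]{BJ}
S.~Boucksom and M.~Jonsson.
Tropical and non-Archimedean limits of degenerating families of volume forms.
{\em J. \'Ec. polytech. Math.}, 4:87--139, 2017.

\bibitem[BJ22]{BJv4}
S.~Boucksom and M.~Jonsson.
Global pluripotential theory over a trivially valued field.
{\em Ann. Fac. Sci. Toulouse Math.}, 31:647--836, 2022.

\bibitem[Bou25]{Bou}
S.~Boucksom.
From amoebas to pluripotential theory on hybrid analytic spaces.
arXiv:2510.10239, 2025.

\bibitem[CGZ13]{CGZ}
D.~Coman, V.~Guedj, and A.~Zeriahi.
Extension of plurisubharmonic functions with growth control.
{\em J. Reine Angew. Math.}, 676:33--49, 2013.

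\bibitem[Col91]{Col}
M.~Col\c{t}oiu.
Traces of Runge domains on analytic subsets.
{\em Math. Ann.}, 290:545--548, 1991.

\bibitem[DEL00]{DEL}
J.-P. Demailly, L.~Ein, and R.~Lazarsfeld.
A subadditivity property of multiplier ideals.
{\em Michigan Math. J.}, 48:137--156, 2000.

\bibitem[Dem92]{Dem}
J.-P. Demailly.
Regularization of closed positive currents and intersection theory.
{\em J. Algebraic Geom.}, 1:361--409, 1992.

\bibitem[Dem12]{DemB}
J.-P. Demailly.
{\em Analytic methods in algebraic geometry}.
International Press, 2012.

\bibitem[Fav20]{Fav}
C.~Favre.
Degeneration of endomorphisms of the complex projective space in the hybrid space.
{\em J. Inst. Math. Jussieu}, 19:1141--1183, 2020.

\bibitem[FHX26]{FHX}
Y.~Fang, J.~Han, and M.~Xia.
The envelope property for unibranch projective varieties (with an appendix on the singular Yau-Tian-Donaldson conjecture).
arXiv:2611.26301, 2026.

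\bibitem[FN80]{FN}
J.~E. Forn\ae ss and R.~Narasimhan.
The Levi problem on complex spaces with singularities.
{\em Math. Ann.}, 248:47--72, 1980.

\bibitem[GR56]{GR}
H.~Grauert and R.~Remmert.
Plurisubharmonische Funktionen in komplexen R\"aumen.
{\em Math. Z.}, 65:175--194, 1956.

\bibitem[H\"or90]{Hor}
L.~H\"ormander.
{\em An introduction to complex analysis in several variables}.
Third edition, North-Holland, 1990.

\bibitem[Poi13]{Poi}
J.~Poineau.
Les espaces de Berkovich sont ang\'eliques.
{\em Bull. Soc. Math. France}, 141:267--297, 2013.

\bibitem[PS23]{PS}
L.~Pille-Schneider.
Global pluripotential theory on hybrid spaces.
{\em J. \'Ec. polytech. Math.}, 10:601--658, 2023. arXiv:2209.04879.

\bibitem[Reb23]{Reb}
R.~Reboulet.
The space of finite-energy metrics over a degeneration of complex manifolds.
{\em J. \'Ec. polytech. Math.}, 10:659--701, 2023.

\bibitem[Ros60]{Ros}
H.~Rossi.
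The local maximum modulus principle.
{\em Ann. of Math.}, 72:1--11, 1960.

\bibitem[Wu26]{Wu}
L.~Wu.
On the local theory of non-archimedean psh functions.
arXiv:2609.27610, 2026.

\end{thebibliography}
\end{document}
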